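\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\fl}[1]{\lfloor #1/2\rfloor}
\newcommand{\ce}[1]{\lceil #1/2\rceil}

\title[The generalised Primc identity: a short proof]{The Dousse--Konan generalisation of Primc's identity:\\ runs of letters and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dousse and Konan extended two partition identities of Primc to $n^2$ colours, by showing that certain partitions with difference conditions have the same generating function as coloured Frobenius partitions. We give a short proof of their theorem in its strongest form, where the kernel is fixed, and we also keep track of the number of parts.

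We read a colour sequence as a word and build it one run of equal letters at a time. In a suitable basis, each run acts on a polynomial by an elementary rule, and the two families of partitions lead to the same polynomial. The only results used without proof are two textbook $q$-series summations.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Primc's identities}
A \emph{partition} $\lambda=\lambda_1+\cdots+\lambda_s$ is a finite list of positive integers $\lambda_1\geq\cdots\geq\lambda_s$, its \emph{parts}. Their sum $|\lambda|$ is its \emph{weight}, and their number $\ell(\lambda)$ is its \emph{length}. We write $(a;q)_s=\prod_{0\leq j<s}(1-aq^j)$, where $s=\infty$ is allowed.

The first Rogers--Ramanujan identity matches partitions whose parts differ by at least $2$ with partitions whose parts are $\pm1$ modulo $5$. Since Lepowsky and Wilson \cite{LW} explained it through the affine Lie algebra $A_1^{(1)}$, representation theory has supplied many identities of the same kind. Primc \cite{Primc} drew two of them from perfect crystals of $A_1^{(1)}$ and $A_2^{(1)}$. They concern partitions in four and nine colours, where the gap between neighbouring parts is bounded below in terms of their colours. After a dilation, both generating functions are $1/(q;q)_\infty$. The four-coloured identity was refined by Dousse and Lovejoy \cite{DL}, and linked to Capparelli's identity by Dousse \cite{D}.

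Dousse and Konan \cite{DK1} then placed both of Primc's results in a family of identities with $n^2$ colours. Our purpose is to give a simpler proof of this family.

\subsection{Statement of results}
Throughout, $n$ is a fixed positive integer, and $\chi(A)$ is $1$ or $0$ according as the statement $A$ holds or fails. The three definitions below come from \cite{DK1}.

\subsubsection{The difference conditions}
The \emph{colours} are the symbols $a_ib_k$ with $0\leq i,k\leq n-1$. Such a colour is \emph{free} if $i=k$, and \emph{bound} otherwise. Put
\begin{align*}
\Delta'(a_ib_k,a_{i'}b_{k'})&=\chi(i\geq i')+\chi(k\leq k'),\\
\Delta(a_ib_k,a_{i'}b_{k'})&=\chi(i\geq i')-\chi(i=k=i')+\chi(k\leq k')-\chi(k=i'=k').
\end{align*}

\begin{definition}
A \emph{generalised Primc partition} with \emph{colour sequence} $c_1,\dots,c_s$ is a partition $\lambda_1+\cdots+\lambda_s$ in which $\lambda_j$ has colour $c_j$, and $\lambda_j-\lambda_{j+1}\geq\Delta(c_j,c_{j+1})$ for $1\leq j<s$. These partitions form the set $\mathcal P_n$.
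\end{definition}

Primc's difference conditions are the cases $n=2$ and $n=3$.

\subsubsection{Coloured Frobenius partitions}
The objects on the other side of the identity go back to Andrews \cite{Andrews}.

\begin{definition}
An \emph{$n^2$-coloured Frobenius partition} with \emph{colour sequence} $a_{i_1}b_{k_1},\dots,a_{i_s}b_{k_s}$ is an array
$$F=\begin{pmatrix}\lambda_1&\cdots&\lambda_s\\ \mu_1&\cdots&\mu_s\end{pmatrix}$$
of non-negative integers, where $\lambda_j$ is coloured $a_{i_j}$ and $\mu_j$ is coloured $b_{k_j}$, such that
$$\lambda_j-\lambda_{j+1}\geq\chi(i_j\geq i_{j+1}),\qquad \mu_j-\mu_{j+1}\geq\chi(k_j\leq k_{j+1})\qquad(1\leq j<s).$$
Its weight is $|F|=\sum_j(\lambda_j+\mu_j+1)$. These arrays form the set $\mathcal F_n$.
\end{definition}

In other words, each row lists a set of coloured integers in decreasing order, ties being broken by $a_{n-1}<\cdots<a_0$ and $b_0<\cdots<b_{n-1}$.

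\subsubsection{The generalisation of Primc's identity}
Regard the $a_i$ and $b_k$ as commuting variables. For $\pi$ in $\mathcal P_n$ or $\mathcal F_n$, let $\bd(\pi)$ be the product of the bound colours in its colour sequence. The main theorem of \cite{DK1}, together with its version for independent $a_i$ and $b_k$, reads as follows.

\begin{theorem}[Dousse--Konan {\cite[Theorems 1.26 and 1.27]{DK1}}]\label{th:main}
We have
$$\sum_{\lambda\in\mathcal P_n}\bd(\lambda)\,q^{|\lambda|}=\sum_{F\in\mathcal F_n}\bd(F)\,q^{|F|}.$$
If $b_i=a_i^{-1}$ for all $i$, then $\bd$ is the product of all the colours, and both sides are equal to
$$[z^0]\prod_{i=0}^{n-1}(-za_iq;q)_\infty(-z^{-1}a_i^{-1};q)_\infty.$$
\end{theorem}

Dousse and Konan obtain this from a finer statement, which needs one more notion.

\begin{definition}
In a colour sequence $C$, replace two adjacent colours $a_ib_k,a_kb_k$ or $a_ib_i,a_ib_k$ by the single colour $a_ib_k$ (with $i=k$ allowed), and repeat until no such pair is left. The result is the \emph{reduction} $\red(C)$, and $C$ is \emph{reduced} if $\red(C)=C$. The \emph{kernel} $\ker(\pi)$ of an element $\pi$ of $\mathcal P_n$ or $\mathcal F_n$ is the reduction of its colour sequence.
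\end{definition}

For $F$ as above, set $\rho(F)=\mu_1+1+\#\{j<s:k_j>k_{j+1}\}$, with $\rho(F)=0$ if $F$ is empty. We prove the following.

\begin{theorem}\label{th:kernel}
For every reduced colour sequence $S$,
\begin{equation}\label{eq:kernel}
\sum_{\substack{\lambda\in\mathcal P_n\\ \ker(\lambda)=S}}x^{\ell(\lambda)}q^{|\lambda|}
=\sum_{\substack{F\in\mathcal F_n\\ \ker(F)=S}}x^{\rho(F)}q^{|F|}.
\end{equation}
\end{theorem}

The case $x=1$ is \cite[Theorem 3.9]{DK1}. The variable $x$ is absent there, although it could be carried through that proof too.

\subsubsection{Comparison with earlier proofs}
The proof in \cite{DK1} studies, case by case, how the insertion of a free colour changes a minimal partition. It then sums over all insertions. This produces multiple sums of $q$-binomial coefficients, whose evaluation takes up \cite[Section 5]{DK1}. The only other route we know for general $n$ is to identify $\Delta$ with the energy function of a perfect crystal \cite{DK2}, and then to compare the character formulas of \cite{KMN} and \cite{KP}. It relies on much deeper results, and gives only the case $b_i=a_i^{-1}$.

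We keep several ideas from \cite{DK1}: fixing the kernel, passing to minimal partitions as in the method of weighted words \cite{AG}, the types $0$ and $1$, and the observation that $2-\Delta'$ exchanges the types, which brings in the substitution $q\to q^{-1}$. Two things are different. First, the study of insertions is replaced by one formula in terms of runs of letters (Proposition \ref{prop:weights}). Second, we never evaluate the sum over insertions. Three one-line relations (Lemma \ref{lem:basis}) show that the two sides have the same coefficients in two explicit bases, so the multiple sums do not arise. No result of \cite{DK1} is used. The bijection by which \cite{DK1} passes from Theorem \ref{th:main} to generalisations of Capparelli's identity is a separate argument, which we do not revisit.

\medskip
Section \ref{sec:runs} expresses the minimal weights in terms of runs. Section \ref{sec:gf} compares the generating functions and proves Theorems \ref{th:kernel} and \ref{th:main}.

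\section{Minimal partitions and runs of letters}\label{sec:runs}

\subsection{Partitions with a given colour sequence}
For a colour sequence $C=c_1,\dots,c_s$, put $\ell(C)=s$, introduce the extra colour $c_{s+1}=a_nb_n$, and define
$$m(C)=\sum_{j=1}^s j\,\Delta(c_j,c_{j+1}),\qquad m'(C)=\sum_{j=1}^s j\,\Delta'(c_j,c_{j+1}).$$

\begin{lemma}\label{lem:min}
The elements of $\mathcal P_n$ and of $\mathcal F_n$ with colour sequence $C$, counted as in \eqref{eq:kernel}, have the respective generating functions
$$\frac{x^sq^{m(C)}}{(q;q)_s}\qquad\text{and}\qquad\frac{x^sq^{m'(C)}}{(q;q)_s(xq;q)_s}.$$
\end{lemma}

\begin{proof}
An integer sequence with $\nu_{s+1}=0$ and $\nu_j-\nu_{j+1}\geq\delta_j$ for $1\leq j\leq s$ is given by arbitrary excesses $t_j=\nu_j-\nu_{j+1}-\delta_j\geq0$. It satisfies $\sum_j\nu_j=\sum_j j(\delta_j+t_j)$ and $\nu_1=\sum_j(\delta_j+t_j)$. Apply this to the parts of a partition in $\mathcal P_n$, to the top row of $F\in\mathcal F_n$, and to $\mu_1+1,\dots,\mu_s+1$. The bounds $\delta_s$ are respectively $1=\Delta(c_s,a_nb_n)$, $0=\chi(i_s\geq n)$ and $1=\chi(k_s\leq n)$. In the third case, the formula for $\nu_1$ gives $\rho(F)=s+\sum_jt_j$. Summing over the excesses proves the lemma.
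\end{proof}

\subsection{Colour sequences with a given reduction}
The \emph{word} of the colour sequence $a_{i_1}b_{k_1},\dots,a_{i_s}b_{k_s}$ is
$$w_1w_2\cdots w_{2s}=i_1k_1\cdots i_sk_s.$$
A \emph{run} is a maximal string of consecutive equal letters. The two reduction rules read $ikkk\to ik$ and $iiik\to ik$. Together they say that any three consecutive equal letters may be replaced by one. Hence the reduction shortens each run to length $1$ or $2$, and preserves the parity of its length.

From now on, fix a reduced colour sequence $S$. Suppose that its word has $r$ runs, with letters $y_1,\dots,y_r$, and put $y_0=y_{r+1}=n$. A sequence $C$ with $\red(C)=S$ is determined by the positions $p_1,\dots,p_r$ at which its runs end. The possible $p=(p_1,\dots,p_r)$ are exactly the integer sequences
$$0=p_0<p_1<\cdots<p_r$$
in which each $p_i$ has the same parity as it has for $S$. We call them \emph{admissible}. Note that $p_r=2\ell(C)$, and that the odd $p_i$ are the positions of the first letters of the bound colours.

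Let $d^-$ and $d^+$ be the numbers of colours $a_ib_k$ in $S$ with $i<k$ and with $i>k$, respectively. These numbers are the same for every $C$ with reduction $S$.

\subsection{The minimal weights in terms of runs}
Let $>_j$ denote the usual order $>$ when $j$ is even, and the opposite order when $j$ is odd.

\begin{definition}
The \emph{type} of the $i$-th run is
$$\epsilon_i=\chi(y_{i-1}>_jy_i)+\chi(y_i>_jy_{i+1})-\chi(y_{i-1}\geq_jy_{i+1}),\qquad\text{where } j=p_i.$$
\end{definition}

The types depend only on $S$. They belong to $\{0,1\}$: since $y_{i-1}\neq y_i\neq y_{i+1}$, transitivity shows that when the first two indicators are equal, so is the third. For $\sigma\in\{0,1\}^r$ and admissible $p$, put
\begin{equation}\label{eq:E}
E_\sigma(p)=\sum_{i=1}^r\Big(\ce{p_i}-\sigma_i\fl{p_i}\,\chi(p_i=p_{i-1}+1)\Big).
\end{equation}
We write $\epsilon=(\epsilon_1,\dots,\epsilon_r)$ and $1-\epsilon=(1-\epsilon_1,\dots,1-\epsilon_r)$.

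\begin{proposition}\label{prop:weights}
If $C$ has length $s$ and reduction $S$, and its runs end at $p_1,\dots,p_r$, then
$$m(C)=E_\epsilon(p)-d^-,\qquad s(s+1)-m'(C)=E_{1-\epsilon}(p)-d^+.$$
\end{proposition}

\begin{proof}
Extend the word of $C$ by $w_0=w_{2s+1}=w_{2s+2}=n$. For $1\leq j\leq 2s+1$, let
$$h_j=\chi(w_{j-1}\geq_jw_{j+1})-\chi(w_{j-1}=w_j=w_{j+1}),\qquad \bar h_j=\chi(w_{j-1}<_jw_{j+1}).$$
By definition, $\Delta(c_l,c_{l+1})=h_{2l}+h_{2l+1}$ and $2-\Delta'(c_l,c_{l+1})=\bar h_{2l}+\bar h_{2l+1}$. Therefore
\begin{equation}\label{eq:sums}
m(C)=\sum_{j=1}^{2s+1}\fl{j}\,h_j,\qquad s(s+1)-m'(C)=\sum_{j=1}^{2s+1}\fl{j}\,\bar h_j.
\end{equation}
If $w_j$ is equal to at least one of its neighbours, then
\begin{equation}\label{eq:split}
\begin{aligned}
h_j&=\chi(w_{j-1}>_jw_j)+\chi(w_j>_jw_{j+1}),\\
\bar h_j&=\chi(w_{j-1}<_jw_j)+\chi(w_j<_jw_{j+1}).
\end{aligned}
\end{equation}
Otherwise $w_j$ is a run of length one, so $j=p_i=p_{i-1}+1$ for some $i$. By the definition of the type, the right-hand sides of \eqref{eq:split} must then be decreased by $\epsilon_i$ and $1-\epsilon_i$, respectively. These corrections give the subtracted terms in \eqref{eq:E}.

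It remains to add up the indicators in \eqref{eq:split}. They come from pairs of distinct adjacent letters. The pair $(w_0,w_1)$ has coefficient $0$ in \eqref{eq:sums}, and the other pairs are $(w_j,w_{j+1})$ with $j\in\{p_1,\dots,p_r\}$. Such a pair contributes
$$\fl{j}\,\chi(w_j>_jw_{j+1})+\ce{j}\,\chi(w_j>_{j+1}w_{j+1})=\ce{j}-\chi(j\text{ is odd and }w_j<w_{j+1})$$
to the first sum, because exactly one of the two indicators on the left is $1$. The total is $\sum_i\ce{p_i}-d^-$. In the second sum all inequalities are reversed, and the total is $\sum_i\ce{p_i}-d^+$.
\end{proof}

\begin{example}\label{ex}
Take $n=3$ and $S=a_0b_0,a_2b_1,a_1b_0$, with word $00\,2\,11\,0$. The runs of odd length have types $\epsilon_2=0$ and $\epsilon_4=1$, and we have $d^-=0$, $d^+=2$. The sequence $C=a_0b_0,a_2b_2,a_2b_1,a_1b_0$ has word $00\,222\,11\,0$, so $p=(2,5,7,8)$, $E_\epsilon(p)=8$ and $E_{1-\epsilon}(p)=12$. Thus $m(C)=8$ and $m'(C)=20-12+2=10$.
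\end{example}

\section{Generating functions with a given kernel}\label{sec:gf}

\subsection{Adding one run at a time}
For $\eta\in\{0,1\}$, define linear operators on $\Z[q,q^{-1}][[x]]$ by
$$Ug(x)=\frac{xq}{1-xq}\,g(xq),\qquad V_\eta\, g(x)=g(xq^{1-\eta})+Ug(x).$$
In particular $Ux^l=\sum_{l'>l}(xq)^{l'}$. These operators act simply on the series
$$e_k=e_k(x;q)=\prod_{j=1}^k\frac{xq^j}{1-xq^j}\qquad(k\geq0).$$

\begin{lemma}\label{lem:basis}
For $k\geq0$ and $\eta\in\{0,1\}$,
$$Ue_k=e_{k+1},\qquad xq\,V_\eta e_k=q^{-\eta k}e_{k+1},\qquad V_\eta e_k=q^{(1-\eta)k}(e_k+e_{k+1}).$$
\end{lemma}

\begin{proof}
Let $z=xq^{1+\eta k}$. Splitting off the first factor of $e_{k+1}$ if $\eta=0$, or the last one if $\eta=1$, gives $e_{k+1}=\frac{z}{1-z}\,e_k(xq^{1-\eta};q)$. For $\eta=0$ this is the first relation. It follows that $V_\eta e_k=\frac{1-z}{z}e_{k+1}+e_{k+1}=e_{k+1}/z$, which is the second. Hence $V_\eta e_k=q^{(1-\eta)k}V_1e_k$, which is the third.
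\end{proof}

The next proposition is the heart of the proof. Its point is that the coefficients $R_k$ are the same in both formulas.

\begin{proposition}\label{prop:same}
There are $R_0,R_1,\ldots\in\Z[q,q^{-1}]$, all but finitely many zero, such that
\begin{align*}
\sum_{\red(C)=S}x^{\ell(C)}q^{m(C)}&=\sum_kR_k(q)\,e_k(x;q),\\
\sum_{\red(C)=S}x^{\ell(C)}q^{m'(C)-\ell(C)(\ell(C)+1)}&=\sum_kR_k(q)\,e_k(x;q^{-1}).
\end{align*}
\end{proposition}

\begin{proof}
For $\sigma\in\{0,1\}^r$, let $G_\sigma(x;q)=\sum_p x^{p_r/2}q^{E_\sigma(p)}$, summed over admissible $p$. By Proposition \ref{prop:weights}, the two left-hand sides are
\begin{equation}\label{eq:two}
q^{-d^-}G_\epsilon(x;q)\qquad\text{and}\qquad q^{d^+}G_{1-\epsilon}(x;q^{-1}).
\end{equation}

We compute $G_\sigma$ by starting from $1=e_0$ and choosing $p_1,\dots,p_r$ in turn. At step $i$, the exponent of $x$ passes from $l=\ce{p_{i-1}}$ to $l'=\ce{p_i}$, and the $i$-th term of \eqref{eq:E} is added to the exponent of $q$. There are three kinds of runs.
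\begin{itemize}
\item An \emph{even run} has $p_{i-1}\equiv p_i\pmod 2$. Then $l'>l$ is arbitrary and the length is never one. So $x^l$ becomes $Ux^l$.
\item An \emph{opening run} has $p_{i-1}=2l$ and $p_i=2l'-1$. Then $l'\geq l+1$, with length one exactly when $l'=l+1$. So $x^l$ becomes $(xq)^{l+1}q^{-\sigma_il}+\sum_{l'>l+1}(xq)^{l'}=xq\,V_{\sigma_i}x^l$.
\item A \emph{closing run} has $p_{i-1}=2l-1$ and $p_i=2l'$. Then $l'\geq l$, with length one exactly when $l'=l$. So $x^l$ becomes $(xq)^lq^{-\sigma_il}+\sum_{l'>l}(xq)^{l'}=V_{\sigma_i}x^l$.
\end{itemize}
Encode a finite combination $\sum_kT_ke_k$ by the polynomial $T(u)=\sum_kT_ku^k$. By Lemma \ref{lem:basis}, the three kinds of runs send $T(u)$ respectively to
$$u\,T(u),\qquad u\,T(q^{-\sigma_i}u),\qquad(1+u)\,T(q^{1-\sigma_i}u).$$

Since $p_0$ and $p_r$ are even, opening and closing runs alternate, beginning with an opening run and ending with a closing one. Call \emph{block} an opening run, the next closing run, and the even runs between them. (Blocks correspond to the maximal primary subsequences of \cite{DK1}.) A block with $t-1$ even runs has $t$ odd values of $p_i$, hence $t$ bound colours. If $\sigma$ takes the values $\eta$ and $\theta$ on its opening and closing runs, the block acts by
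\begin{equation}\label{eq:block}
T(u)\longmapsto q^{(1-\theta)t}\,u^t(1+u)\,T(q^{1-\eta-\theta}u).
\end{equation}
Every run outside the blocks is even, and multiplies $T$ by $u$.

Now replace $(q,\eta,\theta)$ by $(q^{-1},1-\eta,1-\theta)$ in the rule \eqref{eq:block}. The scalar $q^{1-\eta-\theta}$ does not change, and $q^{(1-\theta)t}$ becomes $q^{-\theta t}$. So this linear map is only multiplied by $q^{-t}$. The values of $t$ for all the blocks add up to $d^-+d^+$. Consequently, if the procedure gives $G_\epsilon(x;q)=\sum_kT_k(q)\,e_k(x;q)$, then it also gives
$$G_{1-\epsilon}(x;q^{-1})=q^{-d^--d^+}\sum_kT_k(q)\,e_k(x;q^{-1}).$$
In view of \eqref{eq:two}, we can take $R_k=q^{-d^-}T_k$.
\end{proof}

\begin{example}
The sequence $S$ of Example \ref{ex} consists of an even run followed by a block with $t=2$, $\eta=0$ and $\theta=1$. Hence $\sum_kR_ku^k=u^3+u^4$. The coefficient of $x^4$ in $e_3+e_4$ is $q^7+q^8+q^9+q^{10}$. Accordingly, on the four sequences of length $4$ with reduction $S$, both $m(C)$ and $20-m'(C)$ take the values $7,8,9,10$, though not in the same order.
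\end{example}

\subsection{Proof of Theorem \ref{th:kernel}}
We use the $q$-binomial theorem and a limiting case of the $q$-Gauss sum \cite[(II.3) and (II.5)]{GR}:
\begin{equation}\label{eq:classical}
\sum_{s\geq0}\frac{(a;q)_s}{(q;q)_s}z^s=\frac{(az;q)_\infty}{(z;q)_\infty},\qquad
\sum_{s\geq0}\frac{(a;q)_s\,q^{\binom s2}(-c/a)^s}{(q;q)_s(c;q)_s}=\frac{(c/a;q)_\infty}{(c;q)_\infty}.
\end{equation}

Write $e_k(x;q)=\sum_se_{k,s}(q)x^s$. By Lemma \ref{lem:min} and Proposition \ref{prop:same}, the two sides of \eqref{eq:kernel} are $\sum_kR_kA_k$ and $\sum_kR_kB_k$, where
$$A_k=\sum_{s\geq0}\frac{x^se_{k,s}(q)}{(q;q)_s},\qquad B_k=\sum_{s\geq0}\frac{x^sq^{s(s+1)}e_{k,s}(q^{-1})}{(q;q)_s(xq;q)_s}.$$
So it suffices to show that $A_k=B_k$, an identity with no colours in it. (For $x=1$, an equivalent identity is proved in \cite[Section 3.3]{DK1} by dissecting Ferrers diagrams.)

The terms with $s=0$ agree. For $s\geq1$, the relation $e_k=U^k1$ shows that $e_{k,s}(q)$ is the sum of $q^{l_1+\cdots+l_k}$ over $0<l_1<\cdots<l_k=s$. Hence
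\begin{align*}
\sum_ke_{k,s}(q)\,u^k&=uq^s\prod_{j=1}^{s-1}(1+uq^j)=\frac{u}{1+u}\,(-u;q)_s\,q^s,\\
q^{s(s+1)}\sum_ke_{k,s}(q^{-1})\,u^k&=uq^{s^2}\prod_{j=1}^{s-1}(1+uq^{-j})=\frac{u}{1+u}\,(-1/u;q)_s\,q^{\binom s2}(uq)^s.
\end{align*}
Apply the first sum in \eqref{eq:classical} with $(a,z)=(-u,xq)$, and the second with $(a,c)=(-1/u,xq)$. We obtain
$$\sum_kA_ku^k=1+\frac{u}{1+u}\left(\frac{(-uxq;q)_\infty}{(xq;q)_\infty}-1\right)=\sum_kB_ku^k.$$
Thus $A_k=B_k$ for all $k$. \qed

\subsection{Proof of Theorem \ref{th:main}}
There are finitely many objects of each weight, so we may set $x=1$ in \eqref{eq:kernel}. Reduction deletes only free colours, so $\bd(\pi)$ depends only on $\ker(\pi)$. Multiplying \eqref{eq:kernel} by this monomial and summing over $S$ gives the first assertion.

Now let $b_i=a_i^{-1}$, so that every free colour equals $1$. The top row of an element of $\mathcal F_n$ is a finite set of coloured non-negative integers. Giving the weight $za_iq^{l+1}$ to the integer $l$ coloured $a_i$, these sets are generated by $\prod_i(-za_iq;q)_\infty$. Giving the weight $z^{-1}a_i^{-1}q^l$ to $l$ coloured $b_i$, the bottom rows are generated by $\prod_i(-z^{-1}a_i^{-1};q)_\infty$. The coefficient of $z^0$ in the product selects the pairs of rows of equal length. \qed

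\end{document}
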